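\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zz}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Glog}{\mathbb G_{m,\log}}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\un}{\mathrm{un}}
\newcommand{\pre}[1]{{}_{#1}}
\DeclareMathOperator{\Spec}{Spec}

\title{Logarithmic Barsotti--Tate groups of $1$-motives\\ as Kummer twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Fix a complete discrete valuation ring $R$ of residue characteristic $p>0$, with
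fraction field $K$ and uniformizer $\pi$, and a $1$-motive
$M_K=[u_K\colon Y_K\to G_K]$ such that $Y_K$ and $G_K$ have good reduction. The
map $u_K$ need not extend over $R$. Raynaud \cite{Ra} measures the failure by the
geometric monodromy, which can be written as a pairing
$\nu\colon Y\times\Gm\to G$, and shows that $y\mapsto u_K(y)-\nu(y,\pi)$ defines a
$1$-motive $M^1$ over $R$. Bertapelle, Candilera and Cristante \cite[\S2]{BCC}
proved that the $n$-torsion $\pre nM_K$ extends to a finite logarithmic group whose
classical part and monodromy, in Kato's sense, are $\pre nM^1$ and $\nu$ modulo
$n$. We give a direct proof of their theorem. An $n$-th root $t$ of $\pi$ yields an
isomorphism
\[
 \pre nM^1_K\longrightarrow\pre nM_K,\qquad (y,g)\longmapsto(y,\,g+\nu(y,t)).
\]
It also identifies $\pre nM^1$ with Kato's logarithmic group. The two
identifications vary in the same way with $t$, and the comparison follows.

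The proof in \cite{BCC} decomposes an extension class as a Baer sum, expresses one
summand through Tate's curve, and appeals to Kato's theory of finite logarithmic
groups. Later work uses the logarithmic $1$-motives of \cite{KKN}. Zhao \cite{Zh}
compares their monodromy pairing with Raynaud's, and W\"urthen and Zhao \cite{WZ}
compare it with Kato's monodromy, over general bases, by means of Kato's
computation of the first log flat cohomology sheaf \cite[4.1]{K1}; see
\cite{In,NSZ} for further developments. On both routes representability rests on
Kato's general results (see \cite[9.1]{K1}). The proof below needs no calculation
of extension groups or of log flat cohomology, no logarithmic $1$-motives or
valuative spaces, and neither the classification theorem nor the representability
theorem of Kato. From logarithmic geometry it takes only the basic facts on the
log flat site listed in \S\ref{s.roots}.

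Several ingredients are borrowed. Lemma~\ref{l.dev} is Raynaud's, and we include a
proof. For $n$ prime to $p$ the formula above amounts to the familiar description
of the action of inertia by the monodromy pairing (\cite[IX, \S9]{SGA7},
\cite[4.6]{Ra}). Twists of classical groups by Kummer torsors occur among the
examples of \cite[1.8]{K2}, and passing to a quotient by a subgroup, as we do in
\S\ref{s.eq}, is also a step in the proof of \cite[9.1]{K1}. Our contribution is to
obtain the whole theorem from one such twist.

The first section fixes the data attached to $M_K$. The second describes Kato's
extensions as twists and proves the comparison, for the $n$-torsion and for the
Barsotti--Tate group. The third shows that the twist is a finite logarithmic
scheme by writing down its equations.

\section{$1$-motives and their monodromy}

\begin{definition}\label{d.mot}
A \emph{$1$-motive} $M=[u\colon Y\to G]$ over a scheme is a homomorphism from a
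group scheme $Y$, \'etale locally isomorphic to $\zz^r$, to a commutative extension
$G$ of an abelian scheme $A$ by a torus $T$.
\end{definition}

We write $Y$ and $G$ additively and $\Gm$ multiplicatively. Formulas involving
elements of a sheaf refer to local sections.

\subsection{The torsion of a $1$-motive}

For $n\geq1$ the $n$-torsion of $M$ is the fppf quotient (\cite[10.1]{De},
\cite[3.1]{Ra})
\[
 \pre nM=\{(y,g)\in Y\times G: u(y)=ng\}\,\big/\,\{(ny,u(y)):y\in Y\}.
\]
Multiplication by $n$ on $G$ is finite and faithfully flat; let $\pre nG$ be its
kernel. The maps $g\mapsto(0,g)$ and $(y,g)\mapsto\bar y$ form an exact sequence of
finite flat group schemes
\[
 \eta(n,u)\colon\quad 0\to\pre nG\to\pre nM\to Y/nY\to0 .
\]
The map $i(y,g)=(my,g)$ identifies $\pre nM$ with the kernel of $n$, and also with
the image of $m$, on $\pre{mn}M$. The \emph{Barsotti--Tate group} of $M$ is the
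limit $\varinjlim_r\pre{p^r}M$ along these maps.

\subsection{Raynaud's decomposition}

From now on $Y,G,T,A$ are $R$-group schemes as in Definition~\ref{d.mot}, and
$M_K=[u_K\colon Y_K\to G_K]$ is a $1$-motive over $K$. This is what good reduction
of $Y_K$ and $G_K$ means. Neither $Y$ nor $T$ is assumed to be split. Let $R^\un$
be the strict henselization of $R$ and $K^\un$ its fraction field. The torus $T$
splits over $R^\un$, and $A(K^\un)=A(R^\un)$ because $A$ is proper.

\begin{definition}[{\cite[4.3]{Ra}}]\label{d.mu}
Let $y\in Y(R^\un)$ and let $\chi$ be a character of $T$ over $R^\un$. The push-out
$\chi_*G$ is an extension of $A$ by $\Gm$. Its fibre above the image of $u_K(y)$ in
$A(R^\un)$ is a $\Gm$-torsor over $R^\un$, and $u_K(y)$ gives a $K^\un$-point of
this torsor. The \emph{geometric monodromy} $\mu(y,\chi)\in\zz$ is the valuation of
that point in any trivialization over $R^\un$.\footnote{In the language of
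\cite{Ra,BCC}, the torsor is the fibre at $(y,\chi)$ of the pulled-back Poincar\'e
biextension, and the point is its generic trivialization defined by $u_K$.}
\end{definition}

\begin{lemma}[{Raynaud \cite[4.5.1]{Ra}}]\label{l.dev}
There is a unique pair consisting of a homomorphism $u^1\colon Y\to G$ and a
bilinear morphism $\nu\colon Y\times\Gm\to T$, both over $R$, such that
\begin{equation}\label{e.dev}
 u_K(y)=u^1(y)+\nu(y,\pi)
\end{equation}
over $K$. One has $\chi(\nu(y,x))=x^{\mu(y,\chi)}$.
\end{lemma}

\begin{proof}
Torsors under $T$ over $R^\un$ are trivial, so $G(R^\un)$ maps onto
$A(R^\un)=A(K^\un)$. Hence $G(K^\un)=G(R^\un)+T(K^\un)$, and the two subgroups meet
in $T(R^\un)$ since $T$ is closed in $G$. Let $\Lambda$ be the group of
cocharacters of $T$ over $R^\un$. As $(K^\un)^*=(R^\un)^*\times\pi^\zz$, it follows
that
\[
 G(R^\un)\oplus\Lambda\longrightarrow G(K^\un),\qquad
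 (g,\lambda)\longmapsto g+\lambda(\pi),
\]
is an isomorphism. It commutes with $\mathrm{Gal}(K^\un/K)$. The two components of
$u_K\colon Y(R^\un)\to G(K^\un)$ are therefore equivariant homomorphisms, and they
descend to the required $u^1$ and $y\mapsto\nu(y,-)$. Finally $u^1(y)$ trivializes
the torsor of Definition~\ref{d.mu}, and in this trivialization $u_K(y)$ has
coordinate $\chi(\nu(y,\pi))$. This gives the last assertion.
\end{proof}

Put $M^1=[u^1\colon Y\to G]$; the map $u^1$ is the one called $u^1_\pi$ in
\cite{BCC}. Restricting $\nu$ to roots of unity gives
\[
 \nu_{n,R}\colon\bmu_n\otimes Y/nY\longrightarrow\pre nT\subset\pre nG,\qquad
 \zeta\otimes\bar y\longmapsto\nu(y,\zeta).
\]
By the last assertion of the lemma, its generic fibre is Raynaud's \emph{monodromy
homomorphism of level $n$}, denoted $\nu_n$.

\section{Logarithmic extensions}

\subsection{Roots in a logarithmic structure}\label{s.roots}

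Let $S$ be $\Spec R$ with the log structure of chart $\NN\to R$, $1\mapsto\pi$. We
work on the site of fine saturated log schemes over $S$ with the Kummer log flat
topology \cite[2.3]{K1}. Representable functors are sheaves on it, and so is
$\Glog\colon V\mapsto\Gamma(V,\mathcal M_V^{\mathrm{gp}})$ \cite[3.1, 3.2]{K1}. An
ordinary $R$-scheme is given the inverse image of the log structure of $S$. A
\emph{finite logarithmic group} is an abelian sheaf represented by an object that
is log flat and of Kummer type over $S$, with underlying scheme finite over $R$.

We use the standard coverings of this site \cite[\S2]{K1}. Let $Z=\Spec B$ be an
ordinary $R$-scheme, $b\in B^*$ and $d\geq1$. Then $1\mapsto\pi b$ is a chart of
$Z$, and
\begin{equation}\label{e.kum}
 \Spec B[w]/(w^d-\pi b),\qquad\text{with chart }1\mapsto w,
\end{equation}
is finite, surjective, log flat and of Kummer type over $Z$. It represents the
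sheaf of $d$-th roots of $\pi b$ in the log structure or, equivalently by
saturation, in $\Glog$. Again by saturation, the ratio of two such roots is a
unit, so \eqref{e.kum} is a $\bmu_d$-torsor over $Z$. In particular the $n$-th
roots of $\pi$ form a $\bmu_n$-torsor $P_n$ over $S$. Over $K$ these roots are
units.

\subsection{Kato's extensions as twists}

Following \cite[3.6]{K2}, let
\[
 \Theta_n=\{(j,t)\in\zz\times\Glog: t^n=\pi^j\}\,\big/\,\langle(n,\pi)\rangle ,
\]
the $n$-torsion of the logarithmic Tate curve of parameter $\pi$. It lies in a
locally split sequence of $\zz/n\zz$-modules
$\theta_n^\pi\colon0\to\bmu_n\to\Theta_n\to\zz/n\zz\to0$. We regard $t\in P_n$ as
the section $(1,t)$ of $\Theta_n$.

Let $\eta\colon0\to F\to E\to H\to0$ be an exact sequence of finite flat
commutative $R$-group schemes, with $F$ and $H$ killed by $n$ and $H$ \'etale. Write
$\bar x\in H$ for the image of $x\in E$.

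\begin{definition}[{Kato \cite[3.4--3.6]{K2}}]
For a homomorphism $N\colon\bmu_n\otimes H\to F$, the \emph{extension associated to
$(\eta,N)$} is the Baer sum
\[
 \eta^N=\eta+N_*(\theta_n^\pi\otimes H)\colon\quad0\to F\to E^N\to H\to0 .
\]
One calls $\eta$ its \emph{classical part} and $N$ its \emph{Kato monodromy}.
\end{definition}

These names come from Kato's theorem that, up to isomorphism, every extension of
$H$ by $F$ on the log flat site is associated to exactly one pair
(\cite[3.3]{K2}, \cite{WZ}). Our proofs use only the definition.

\begin{lemma}\label{l.twist}
There is a map of sheaves $P_n\times E\to E^N$, $(t,x)\mapsto[t,x]$, such that
$x\mapsto[t,x]$ is an isomorphism of extensions $\eta\to\eta^N$ for each $t$, and
\begin{equation}\label{e.twist}
 [\zeta t,\,x]=[t,\,x+N(\zeta\otimes\bar x)]\qquad(\zeta\in\bmu_n).
\end{equation}
\end{lemma}

\begin{proof}
By the definition of push-out and Baer sum, $E^N$ is the quotient of
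$E\times_H(\Theta_n\otimes H)$ by the relations $(0,z)=(N(z),0)$ for
$z\in\bmu_n\otimes H$. Let $[t,x]$ be the class of $(x,t\otimes\bar x)$. This is
additive in $x$ and induces the identity on $F$ and on $H$, so it is an isomorphism
of extensions. Formula \eqref{e.twist} follows from
$(\zeta t)\otimes\bar x=\zeta\otimes\bar x+t\otimes\bar x$.
\end{proof}

Thus $E^N$ is the twist of $E$ by the torsor $P_n$, for the action
$x\mapsto x+N(\zeta\otimes\bar x)$ of $\bmu_n$. Concretely, a map $f$ from
$P_n\times E$ to a sheaf that respects the relation \eqref{e.twist} induces a map
$[t,x]\mapsto f(t,x)$ on $E^N$. Indeed, the locally defined maps
$f(t,-)\circ[t,-]^{-1}$ do not depend on $t$, so they glue. The induced map is an
isomorphism, or a morphism of extensions, if every $f(t,-)$ is one. The same
applies over $K$, and above an open subscheme of $H$.

\subsection{Comparison of the two monodromies}

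\begin{theorem}[Bertapelle--Candilera--Cristante]\label{t.main}
Let $M_K=[u_K\colon Y_K\to G_K]$ be a $1$-motive such that $Y_K$ and $G_K$ have
good reduction, and let $n\geq1$. The extension
\[
 0\to\pre nG\to\pre nM^{\log}\to Y/nY\to0
\]
associated to $(\eta(n,u^1),\nu_{n,R})$ is a sequence of finite logarithmic groups,
and its generic fibre is isomorphic to $\eta(n,u_K)$. In particular, its Kato
monodromy restricts over $K$ to Raynaud's homomorphism $\nu_n$.
\end{theorem}

\begin{proof}
Over $K$ a section $t$ of $P_n$ is a unit, so we may put
\[
 f\bigl(t,(y,g)\bigr)=(y,\,g+\nu(y,t)).
\]
If $ng=u^1(y)$, then \eqref{e.dev} gives
\[
 n\bigl(g+\nu(y,t)\bigr)=u^1(y)+\nu(y,\pi)=u_K(y).
\]
Likewise $f(t,-)$ sends $(ny,u^1(y))$ to $(ny,u_K(y))$. It therefore defines a
homomorphism $\pre nM^1_K\to\pre nM_K$. This is the identity on $\pre nG_K$ and on
$Y_K/nY_K$, hence an isomorphism of extensions. Moreover
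\[
 f\bigl(\zeta t,(y,g)\bigr)=(y,\,g+\nu(y,\zeta)+\nu(y,t))
 =f\bigl(t,\,(y,g)+\nu_{n,R}(\zeta\otimes\bar y)\bigr),
\]
so $f$ respects \eqref{e.twist}. It induces an isomorphism of extensions
$(\pre nM^{\log})_K\to\pre nM_K$.

That $\pre nM^{\log}$ is a finite logarithmic group is
Proposition~\ref{p.eq} below, a second application of Lemma~\ref{l.twist}.
\end{proof}

\begin{corollary}
The Barsotti--Tate group of $M_K$ extends to the logarithmic Barsotti--Tate group
$\varinjlim_r\pre{p^r}M^{\log}$, whose classical part is the Barsotti--Tate group
of $M^1$ and whose Kato monodromy is $(\nu_{p^r,R})_r$.
\end{corollary}

\begin{proof}
The transition map $\pre nM^{\log}\to\pre{mn}M^{\log}$ induced by
$i\colon\pre nM^1\to\pre{mn}M^1$ is
\[
 [t^m,x]\longmapsto[t,i(x)]\qquad(t\in P_{mn}).
\]
It does not depend on $t$, because $\nu(y,\zeta^m)=\nu(my,\zeta)$. Over $K$ it
corresponds to $i\colon\pre nM_K\to\pre{mn}M_K$, because $\nu(y,t^m)=\nu(my,t)$.
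Being locally isomorphic to $i$, it identifies $\pre nM^{\log}$ with the kernel of
$n$ and with the image of $m$ on $\pre{mn}M^{\log}$. So $p$ is surjective on the
limit, and the kernel of $p^r$ is the finite logarithmic group
$\pre{p^r}M^{\log}$. These are the defining properties of a logarithmic
Barsotti--Tate group \cite[4.1]{K2}.
\end{proof}

\begin{remark}
The theorem does not require it, but Lemma~\ref{l.twist} also shows that no other
pair would do: \emph{the generic fibre of $\eta^N$ determines $N$ and the class of
$\eta$} (compare \cite{BWZ} for Barsotti--Tate groups). By additivity it suffices
to show that $N$ and $\eta$ are trivial if $\eta^N$ has a splitting $\sigma$ over
$K$. Write $\sigma(h)=[t,s(t,h)]$, so that
\[
 s(t,h)=s(\zeta t,h)+N(\zeta\otimes h).
\]
The scheme underlying $P_n\times H$ is normal and $E$ is finite. Hence $s$ extends
over $R$, and the identity persists by flatness. Setting $t=0$ shows that $N$
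vanishes on the special fibre. Then $N=0$, since its Cartier dual maps a finite
$R$-scheme to an \'etale one. Now $\sigma$ splits $\eta_K$, and it extends over $R$
because $H$ is normal.
\end{remark}

\section{The logarithmic scheme that represents $\pre nM^{\log}$}\label{s.eq}

We need two classical facts. If $\bmu_d$ acts freely on an affine scheme $X$, with
ring of invariants $B$, then $X\to\Spec B$ is a $\bmu_d$-torsor
\cite[V, 4.1]{SGA3}. If $\mathrm{Pic}(B)=0$, for instance if $B$ is semilocal, every
such torsor is the torsor of $d$-th roots of a unit of $B$ \cite[III, \S4]{Mi}.

\begin{proposition}\label{p.eq}
The part of $\pre nM^{\log}$ above a connected component $U$ of $Y/nY$ is
represented by the log scheme \eqref{e.kum}, for some finite flat $R$-algebra $B$,
some $b\in B^*$ and some $d$ dividing $n$. Hence $\pre nM^{\log}$ is a finite
logarithmic group.
\end{proposition}

\begin{proof}
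Let $h\colon U\to Y/nY$ be the inclusion and let $X$ be the part of $\pre nM^1$
above $U$. The group $\bmu_n$ acts on $X$ by translation through
$\nu_{n,R}(-\otimes h)\colon\bmu_{n,U}\to T_U$. Since $U$ is connected, the dual map
on characters has as image a constant subgroup of $\zz/n\zz$, say of order $d$. So
this homomorphism is the composite of $\zeta\mapsto\zeta^{n/d}$ and a closed
immersion $\bmu_{d,U}\to T_U$, through which $\bmu_d$ acts freely on $X$.

The ring of invariants $B$ is a subalgebra of the finite flat $R$-algebra of $X$.
It is therefore finite and flat over $R$, and semilocal. By the two facts above,
$X$ is the torsor over $Z=\Spec B$ of $d$-th roots of some $b\in B^*$. Write its
points as $(z,s)$, with $z\in Z$ and $s^d=b(z)$. Relation \eqref{e.twist} becomes
$[\zeta t,(z,s)]=[t,(z,\zeta^{n/d}s)]$. Let $W$ be the log scheme \eqref{e.kum},
whose points are the $(z,w)$ with $w^d=\pi b(z)$. The map
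\[
 P_n\times X\longrightarrow W,\qquad\bigl(t,(z,s)\bigr)\longmapsto(z,\,t^{n/d}s),
\]
respects this relation. For fixed $t$ it is a morphism of $\bmu_d$-torsors over
$Z$, hence an isomorphism. It thus identifies the part of $\pre nM^{\log}$ above
$U$ with $W$.

Finally, $W\to Z$ is finite, log flat and of Kummer type, and $Z\to S$ is strict,
finite and flat. The last assertion follows, as $Y/nY$ has finitely many
components.
\end{proof}

\begin{remark}[Tate's curve]
Take $Y=\zz$, $G=\Gm$ and $u_K(1)=\epsilon\pi^m$ with $\epsilon\in R^*$. Then
$u^1(1)=\epsilon$ and $\nu(j,x)=x^{mj}$, so the Kato monodromy is the $m$-th power
map of $\bmu_n$. For $0\leq j<n$ put $e=\gcd(n,mj)$ and $d=n/e$, and choose
$a\geq0$ with $a\cdot(mj/e)\equiv1\pmod d$. Above $j$ we have
$X=\Spec R[g]/(g^n-\epsilon^j)$, and in the proof we may take $z=g^d$ and $s=g^a$.
The part of $\pre nM^{\log}$ above $j$ is therefore
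\[
 \Spec R[z,w]/(z^e-\epsilon^j,\ w^d-\pi z^a),\qquad\text{with chart }1\mapsto w .
\]
\end{remark}

\begin{thebibliography}{SGA7}

\bibitem[BCC]{BCC} A.~Bertapelle, M.~Candilera, V.~Cristante,
\emph{Monodromy of logarithmic Barsotti--Tate groups attached to $1$-motives},
J. reine angew. Math. \textbf{573} (2004), 211--234; arXiv:math/0307059.

\bibitem[BWZ]{BWZ} A.~Bertapelle, S.~Wang, H.~Zhao,
\emph{Log $p$-divisible groups and semistable representations}, arXiv:2302.11030.

\bibitem[De]{De} P.~Deligne, \emph{Th\'eorie de Hodge III},
Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem[In]{In} K.~Inoue,
\emph{Log $p$-divisible groups associated with semi-abelian degeneration},
arXiv:2505.03993.

\bibitem[KKN]{KKN} T.~Kajiwara, K.~Kato, C.~Nakayama,
\emph{Logarithmic abelian varieties}, Nagoya Math. J. \textbf{189} (2008), 63--138.

\bibitem[K1]{K1} K.~Kato,
\emph{Logarithmic structures of Fontaine--Illusie. II. Logarithmic flat topology},
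Tokyo J. Math. \textbf{44} (2021); arXiv:1905.10678.

\bibitem[K2]{K2} K.~Kato, \emph{Logarithmic Dieudonn\'e theory}, arXiv:2306.13943.

\bibitem[Mi]{Mi} J.~S.~Milne, \emph{\'Etale cohomology},
Princeton University Press, 1980.

\bibitem[NSZ]{NSZ} K.-H.~Nguyen-Dang, X.~Shen, H.~Zhao,
\emph{Rigid analytic $1$-motives and conjugate uniformization of abeloid
varieties}, arXiv:2608.25424.

\bibitem[Ra]{Ra} M.~Raynaud, \emph{$1$-motifs et monodromie g\'eom\'etrique},
Ast\'erisque \textbf{223} (1994), 295--319.

\bibitem[SGA3]{SGA3} M.~Demazure, A.~Grothendieck, \emph{Sch\'emas en groupes I},
Lecture Notes in Math. \textbf{151}, Springer, 1970.

\bibitem[SGA7]{SGA7} A.~Grothendieck,
\emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I},
Lecture Notes in Math. \textbf{288}, Springer, 1972.

\bibitem[WZ]{WZ} M.~W\"urthen, H.~Zhao,
\emph{Log $p$-divisible groups associated with log $1$-motives},
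Canad. J. Math. \textbf{76} (2024); arXiv:2003.09907.

\bibitem[Zh]{Zh} H.~Zhao,
\emph{Extending tamely ramified strict $1$-motives into k\'et log $1$-motives},
arXiv:1909.01046.

\end{thebibliography}
\end{document}
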